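\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\done}{\hfill $\Box$}

\begin{document}

\begin{center}
{\large \bf Open exclusion processes that carry a current\\ mix in polynomial time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We study the exclusion process on $N$ sites in a row, with a particle
reservoir at each end and with jump rates that vary arbitrarily from bond
to bond; Liggett (1999) contains the background.  Its mixing time is the
first time at which the law of the process, from every initial state, is
within $1/4$ of stationarity in total variation.  Much is known when the
rates in the bulk are constant.  Gantert, Nestoridi and Schmid (2023)
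proved that the mixing time is of order $N$ in the high and low density
phases, and exponential in $N$ when particles can enter and leave only
against the drift.  For totally asymmetric jumps it is $N^{3/2}$, up to a
logarithm, in the maximal current phase (Schmid 2023) and of order $N^2$
on the coexistence line (Elboim and Schmid 2024).  The results for varying
rates rely on extra structure.  Schmid (2019) and Lacoin and Yang (2024)
treat random rates on a closed segment, where the process is reversible,
and Schulman and Sinclair (2026) treat reservoirs with symmetric jumps.
For a driven system, a single slow bond already leaves us without a usable
formula for the stationary law (see Janowsky and Lebowitz 1992).  As far
as we know, it has been open whether driven systems with varying rates
always mix in polynomial time, even when the jumps are totally asymmetric
with rates in $[1/2,1]$.  We show that they do.  In fact, whatever the
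rates, the mixing time is bounded by a polynomial in $N$, the total rate
and the reciprocal of the stationary current.  We do not expect our
exponents to be sharp.  For totally asymmetric jumps a second argument,
given at the end, saves a factor of $N$ and also covers rings and growing
surfaces in every dimension.

It costs nothing to work with the misanthrope processes of Cocozza-Thivent
(1985), with rates depending on the bond.  Site $i \in \{1,\ldots,N\}$
holds $\eta(i) \in \{0,\ldots,K_i\}$ particles, where $K_i \geq 1$.  For
$0 \leq i \leq N$, bond $i$ joins $i$ to $i+1$, with $0$ and $N+1$
standing for the reservoirs.  A particle crosses bond $i$ to the right at
rate $p_i(\eta)$ and to the left at rate $q_i(\eta)$.  These rates depend
only on $\eta(i)$ and $\eta(i+1)$ (on just one of them if $i$ is $0$ or
$N$), and they vanish when the jump would leave an empty site or enter a
full one.  We assume that each rate is nondecreasing in the occupation of
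the departure site and nonincreasing in that of the arrival site.  Put
$$K = \sum_{i=1}^N K_i , \qquad R = \sum_{i=0}^N (\max p_i + \max q_i) .$$
Exclusion is the case $K_i \equiv 1$, and there we write $p_i$ and $q_i$
for the rates of the permitted jumps.

\begin{thm} \label{main}
Let $\pi$ be a stationary law and let $J = \int (p_N - q_N) \, d\pi$ be
its current.  If $J \neq 0$, then for every initial state and every
$t \geq 0$,
$$\| \P (\eta_t \in \cdot \,) - \pi \|_{\rm TV} \leq
   2K \exp \left( - \frac{|J|^3 \, t}{100 K^2 R^2} \right) .$$
In particular, $\pi$ is unique and the mixing time is at most
$100 K^2 R^2 |J|^{-3} \log (8K)$.
\end{thm}

\noindent{Remark:} One does not need to know $\pi$ to use the theorem.
Consider exclusion with all rates at most one.  If $p_i \geq p > q \geq q_i$
for every $i$, then $J \geq (p-q)/4$, so the mixing time is
$O(N^4 \log N)$ for fixed $p$ and $q$.  If we assume only that $q_N = 0$
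and that every $p_i$ is positive, then $J \geq 1/T$, where
$$T = \sum_{0 \leq i \leq j \leq N} \frac{q_i \cdots q_{j-1}}{p_i \cdots p_j}$$
is the mean time for a lone particle to get from the left reservoir to the
right one.  The mixing time is then $O(N^4 T^3 \log N)$.  Both bounds on
$J$ are checked after the proof.

\medskip
\noindent{\sc Proof:}  We add one particle to the system and show that it
reaches a reservoir by time $25K^2R/J^2$ with probability at least
$|J|/(4R)$.  The point is that, while it remains, it shields each end of
the segment from the clocks on its other side.  Relations between such a
second class particle and the current go back to Ferrari and Fontes
(1994), in the setting of product measures.

Describe a configuration by a height function
$h : \{0,\ldots,N\} \to \Z$ with $\eta(i) = h(i-1) - h(i)$.  A jump to the
right across bond $i$ raises $h(i)$ by one, and a jump to the left lowers
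it by one.  Let $\M$ be the set of marks $(i,+,y)$ with
$0 \leq y < \max p_i$ and $(i,-,y)$ with $0 \leq y < \max q_i$.  With
Lebesgue measure in $y$, it has total mass $R$.  Each mark $\alpha$
defines a map $F_\alpha$ on height functions: $(i,+,y)$ raises $h(i)$ if
$y < p_i(\eta)$, and $(i,-,y)$ lowers $h(i)$ if $y < q_i(\eta)$.  We run
the process from all initial states at once by applying these maps at the
points of a unit intensity Poisson process $\omega$ on
$\M \times [0,\infty)$.  The maps satisfy
\begin{equation} \label{mono}
F_\alpha (h+1) = F_\alpha h + 1 , \qquad
h \leq g \ \Longrightarrow \ F_\alpha h \leq F_\alpha g .
\end{equation}
To see the second property, let $i$ be the bond of $\alpha$.  If
$h(i) < g(i)$, the order survives because both values move by at most one,
and never in opposite directions.  If $h(i) = g(i)$, then $h$ has no more
particles than $g$ at $i$ and no fewer at $i+1$.  So $p_i$ is no larger
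for $h$ than for $g$ and $q_i$ is no smaller, and again the order survives.

Normalize $h_0(N) = 0$ and put $m(t) = \E h_t(N)$.  Let $g_t$ be the
height function of a stationary process with $g_0(N) = 0$.  Then
$\E g_t(N) = Jt$.  Both $h_0$ and $g_0$ take values in $[0,K]$, so
(\ref{mono}) gives $|h_t - g_t| \leq K$ for all $t$, and therefore
\begin{equation} \label{mean}
|m(t) - Jt| \leq K .
\end{equation}

Now add a particle at a site $z$ that is not full.  The new configuration
has height function $h_0'(i) = h_0(i) + \one \{ i < z \}$.  At all later
times,
\begin{equation} \label{second}
h_t'(i) = h_t(i) + \one \{ i < Z_t \}
\end{equation}
for some $Z_t \in \{0,\ldots,N+1\}$.  Indeed, a mark at a bond other than
$Z_t - 1$ or $Z_t$ acts on the two processes in the same way, and at those
two bonds the difference stays in $\{0,1\}$ by (\ref{mono}).  Let $\tau$
be the first time that $Z_t$ equals $0$ or $N+1$.  From then on the two
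configurations agree.  What we need is the following bound.

\begin{lem} \label{bound}
For every initial configuration, every such $z$ and every $t > 0$,
$$|m(t)| \leq 2Rt \, \P (\tau \leq t) + 2K \sqrt{Rt} .$$
\end{lem}

We postpone its proof and deduce the theorem.  Take $t_0 = 25K^2R/J^2$.
Since $|J| \leq R$, Lemma~\ref{bound} and (\ref{mean}) give
$$2R \, \P (\tau \leq t_0) \geq |J| - \frac{K}{t_0} - 2K \sqrt{R/t_0}
   \geq \left( 1 - \frac{1}{25} - \frac{2}{5} \right) |J|
   \geq \frac{|J|}{2} .$$
This holds for every starting pair, so by the Markov property
$$\P (\tau > t) \leq \left( 1 - \frac{|J|}{4R} \right)^{\lfloor t/t_0 \rfloor}
   \leq 2 \exp \left( - \frac{|J|^3 \, t}{100 K^2 R^2} \right) .$$
Any two configurations are joined by a chain of at most $K$ steps, each
adding or removing one particle.  As in the path coupling method of Bubley
and Dyer (1997), the probability that they disagree at time $t$ is at most
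$K$ times the last bound.  Drawing one of the two from $\pi$ gives the
theorem.

We turn to Lemma~\ref{bound}.  Fix $t$, restrict $\omega$ to
$\M \times [0,t]$, and let $n$ be its number of points.  All integrals
below are over $\M \times [0,t]$.  Write $\omega + x$ for $\omega$ with
the point $x$ added, and set $D_x G = G(\omega + x) - G(\omega)$.  Put
$$X = h_t(0), \qquad Y = h_t(N) .$$
The difference $X - Y$ counts the particles, so it lies in $[0,K]$.  By
(\ref{mono}), $|D_x X| \leq 1$ and $|D_x Y| \leq 1$.

We first separate the order in which the marks occur from the exponential
waiting times between them.  This device was used by Pemantle and Peres
(1994) to bound fluctuations from below, and changes of time scale play a
similar part in Mountford (1995) and in Di Terlizzi and Baiesi (2019).
Given $n$, the marks taken in order are IID, and they determine $Y$.
Hence $m(t) = \E f(n)$ for a function $f$ that does not depend on $t$ and
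satisfies $|f(k)| \leq k$.  As $n$ is Poisson with mean $Rt$, we have
$m'(t) = R \, \E [f(n+1) - f(n)]$.  Adding a uniform point to $\omega$
produces $n+1$ IID marks, so this says that
\begin{equation} \label{speed}
t \, m'(t) = \E \int D_x Y \, dx .
\end{equation}

Call a point $x$ with bond $i$ and time $s$ a {\em left} point if
$i < Z_{s-}$, and a {\em right} point otherwise.  Its type depends only on
the points of $\omega$ strictly before $s$.  We split (\ref{speed}) as
\begin{equation} \label{split}
t \, m'(t) = \E \int_{\rm left} D_x Y \, dx + \E \int_{\rm right} D_x X \, dx
   - \E \int_{\rm right} D_x (X-Y) \, dx .
\end{equation}
We use Mecke's formula,
$\E \sum_{x \in \omega} \Phi (x,\omega) = \E \int \Phi (x,\omega + x) \, dx$
for measurable $\Phi \geq 0$ (Last and Penrose 2018, Theorem 4.1).  Let
$W$ be the number of right points of $\omega$ minus the measure of the set
of all right points.  It is the compensated Poisson integral of a
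predictable indicator, so $\E W = 0$ and $\E W^2 \leq Rt$.  Adding $x$
does not change the type of $x$, and Mecke's formula therefore gives
\begin{equation} \label{third}
\left| \E \int_{\rm right} D_x (X-Y) \, dx \right|
   = \left| \E \left[ (X - Y - K/2) W \right] \right|
   \leq \frac{K}{2} \sqrt{Rt} .
\end{equation}
We show below that, for almost every $x$, the first two integrands in
(\ref{split}) vanish unless $\tau(\omega) \leq t$ or
$\tau(\omega + x) \leq t$.  Write $\delta(t) = \P (\tau \leq t)$.  The sum
of the first two terms is then at most, in absolute value,
$$Rt \, \delta(t) + \int \P (\tau (\omega + x) \leq t) \, dx
   = Rt \, \delta(t) + \E \left[ n \one \{ \tau \leq t \} \right]
   \leq 2Rt \, \delta(t) + \frac{1}{2} \sqrt{Rt} .$$
Here we used Mecke's formula again, and bounded the covariance of $n$ with
an indicator by $\frac12 \sqrt{Rt}$.  Adding (\ref{third}) and using
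$K \geq 1$, we obtain
$$|m'(t)| \leq 2R \, \delta(t) + K \sqrt{R/t} .$$
Since $m(0) = 0$ and $\delta$ is nondecreasing, integration yields
Lemma~\ref{bound}.  The vanishing that we used is a deterministic
statement:

\begin{lem} \label{shield}
Let $x = (\alpha , s)$, where $s \leq t$ and no point of $\omega$ has time
$s$.  Suppose that $\tau(\omega) > t$ and $\tau(\omega + x) > t$.  If $x$
is a left point then $D_x Y = 0$, and if $x$ is a right point then
$D_x X = 0$.
\end{lem}

\noindent{\sc Proof:}  Let $i$ be the bond of $\alpha$, and let $\tilde h$
and $\tilde h'$ be the two processes driven by $\omega + x$.  Thus
$\tilde h_s = F_\alpha h_s$ and $\tilde h_s' = F_\alpha h_s'$, and after
time $s$ all four processes receive the same marks.  By (\ref{second}) and
the hypothesis on $\tau$, both $h_t' - h_t$ and
$\tilde h_t' - \tilde h_t$ equal one at bond $0$ and zero at bond $N$.

If $x$ is a left point, then $h_s \leq h_s'$ with strict inequality at
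$i$.  The map $F_\alpha$ changes only the value at $i$, and by at most
one, so
$$\tilde h_s \leq h_s' \quad \mbox{and} \quad h_s \leq \tilde h_s' .$$
By (\ref{mono}) these inequalities still hold at time $t$.  At bond $N$
they read $\tilde h_t(N) \leq h_t(N)$ and $h_t(N) \leq \tilde h_t(N)$, so
$D_x Y = 0$.

If $x$ is a right point, then $h_s' \leq h_s + 1$ with strict inequality
at $i$.  In the same way,
$$\tilde h_t' \leq h_t + 1 \quad \mbox{and} \quad h_t' \leq \tilde h_t + 1 .$$
At bond $0$ these read $\tilde h_t(0) \leq h_t(0)$ and
$h_t(0) \leq \tilde h_t(0)$, so $D_x X = 0$.  Lemma~\ref{shield} is
established, and with it Lemma~\ref{bound} and Theorem~\ref{main}.  \done

\medskip
The bounds on $J$ in the remark come from comparisons.  By (\ref{mono}),
deleting $+$ points or adding $-$ points can only lower the heights.  So
by (\ref{mean}) the current is nondecreasing in each $p_i$ and
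nonincreasing in each $q_i$.  For the first bound, compare with the system
in which every left rate is $q$ and every right rate is $p$, except that
$p_0 = p_N = (p+q)/2$.  In that system the total rate into a configuration
$\eta$ minus the total rate out of it is
$$(p-q) (\eta(N) - \eta(1)) + \frac{p-q}{2} (2\eta(1) - 1)
   + \frac{p-q}{2} (1 - 2\eta(N)) = 0 .$$
Hence the uniform law is stationary, and its current is $(p-q)/4$.  For
the second bound, start from the empty state and delete every $+$ point at
bond $0$ that occurs while a particle is present.  The exits on the right
then form a renewal process with mean spacing $T$, so $J \geq 1/T$.  This
also shows that some power of $1/|J|$ is needed in Theorem~\ref{main}.
Take $q_i \equiv 0$, $p_0 = p_N = \epsilon \leq 1/N$ and all other
$p_i = 1$.  Then $J \geq \epsilon / 3$, while the empty and the full state
each persist for a time of order $1/\epsilon$.

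When heights can only rise, the factor $|J|/(4R)$ in the proof may be
replaced by a constant, and the geometry no longer matters.  Let $V$ be a
finite set, let $c(u,v) \in \Z \cup \{\infty\}$ for $u \neq v$, and let
$$\HH = \{ h \in \Z^V : h(v) \leq h(u) + c(u,v) \mbox{ for all } u \neq v \} .$$
Assume that $\HH$ is nonempty, and that for some integer $K \geq 1$ we
have $\max (h-g) - \min (h-g) \leq K$ for all $h,g \in \HH$.  Say that $u$
{\em blocks} $h$ at $v$ if $h(v) = h(u) + c(u,v)$.  Each $v$ has a Poisson
clock of rate $r_v$, and when it rings $h(v)$ rises by one unless it is
blocked.  Modulo additive constants this is a finite Markov chain.  Let
$\pi$ be a stationary law, let $J$ be the mean rate under $\pi$ at which a
coordinate rises (the same for all coordinates), and let $R = \sum_v r_v$.

\begin{thm} \label{growth}
If $J > 0$, then from every initial state the total variation distance to
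$\pi$ at time $t$ is at most $2K \exp ( - J^2 t / (20000 K^2 R) )$.
\end{thm}

\noindent{\sc Proof:}  A ring at $v$ replaces $h(v)$ by the minimum of
$h(v) + 1$ and the numbers $h(u) + c(u,v)$, so (\ref{mono}) holds.  Given
$h,g \in \HH$, shift $g$ so that $0 \leq g - h \leq K$.  The functions
$\min (g , h+j)$, $0 \leq j \leq K$, lie in $\HH$ and form a chain from
$h$ to $g$.  It is therefore enough to consider two processes with
$h_0 \leq h_0' \leq h_0 + 1$, driven by the same clocks.  Put
$$A_t = \{ v : h_t'(v) = h_t(v) + 1 \} , \qquad
  B_t = \{ v : h_t'(v) = h_t(v) \} ,$$
and let $\tau$ be the first time that one of these sets is empty.  We show
that $\P (\tau \leq t_0) > 1/20$ for $t_0 = 1000 K^2 R / J^2$.  The Markov
property and a sum over the chain then finish the proof as before.

We construct the pair from two independent families of clocks, in the
spirit of the inequality of van den Berg and Kesten (1985).  Let $h^1$ and
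$h^2$ both start from $h_0$, with $h^j$ driven by family $j$.  At a site
$v$, let the pair $(h,h')$ obey the first clock while $v \in A$ and the
second while $v \in B$.  Whatever the state of the four processes, the
pair is updated at $v$ at rate $r_v$, so it has the right law.  We claim
that at all times
\begin{equation} \label{two}
h^1 \leq h \mbox{ on } A , \qquad h^2 \leq h' = h \mbox{ on } B .
\end{equation}
It suffices to check this at $v$ just after a ring at $v$.  A ring that
the pair ignores changes nothing in (\ref{two}).  Suppose that the pair
obeys the ring and that $v \in A$ afterwards.  If $h(v)$ rose, then $v$
was already in $A$, and $h^1(v)$ rose by at most one, so the inequality
persists.  If instead $u$ blocks $h$ at $v$, then
$$h'(u) + c(u,v) \geq h'(v) > h(v) = h(u) + c(u,v) .$$
So $u \in A$, and $h^1(v) \leq h^1(u) + c(u,v) \leq h(v)$.  The case where
$v \in B$ afterwards is identical, with $(h', h+1, h^2)$ in place of
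$(h, h', h^1)$.  This proves (\ref{two}).

Fix $o \in V$, put $\xi_t = h_t(o) - h_0(o)$, and let $G_t$ be the
distribution function of $\xi_t$.  If $\tau > t$, then (\ref{two}) and the
definition of $K$ show that $h_t^1(o)$ and $h_t^2(o)$ are both at most
$h_t(o) + K$.  They are independent copies of $h_t(o)$.  Suppose, for a
contradiction, that $\P (\tau \leq t_0) \leq 1/20$.  Then
$$G_t(a) - \frac{1}{20} \leq G_t(a+K)^2 \qquad
   \mbox{for all } a \mbox{ and all } t \leq t_0 .$$
As in Dekking and Host (1991), a comparison of this kind forces
concentration.  Let $a_t$ be the least integer with $G_t(a_t) \geq 1/5$.
Four applications of the map $y \mapsto \sqrt{y - 1/20}$ carry $1/5$ above
$4/5$.  So $\xi_t$ lies in $I_t = [a_t , a_t + 4K]$ with probability
greater than $3/5$.

Given the number of rings by time $t$, the law of $\xi_t$ does not depend
on $t$.  Poisson laws with means $\lambda$ and $\mu$ have Hellinger
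affinity $\exp ( - (\sqrt\lambda - \sqrt\mu)^2 / 2)$, so their total
variation distance is at most $|\sqrt\lambda - \sqrt\mu|$.  Thus if
$s,t \leq t_0$ and $|\sqrt{Rs} - \sqrt{Rt}| \leq 1/5$, then
$\P (\xi_t \in I_s) > 2/5$, and $I_s$ must meet $I_t$.  Since
$Rt_0 \geq 1$, we can go from $0$ to $t_0$ in at most $6 \sqrt{Rt_0}$ such
steps.  As $a_0 = 0$, the right endpoint of $I_{t_0}$ is at most
$28 K \sqrt{Rt_0}$.

On the other hand, $\E \xi_{t_0} \geq Jt_0 - K$, as in (\ref{mean}).  The
Poincar\'e inequality for Poisson processes (Last and Penrose 2018,
Theorem 18.7) gives
$\mbox{Var} (\xi_{t_0}) \leq \E \int (D_x \xi_{t_0})^2 \, dx \leq Rt_0$.
By Chebyshev's inequality, $I_{t_0}$ contains a point within
$2 \sqrt{Rt_0}$ of $\E \xi_{t_0}$.  Hence $Jt_0 \leq 31 K \sqrt{Rt_0}$,
that is, $t_0 \leq 961 K^2 R / J^2$, contrary to the choice of $t_0$.
\done

\medskip
For totally asymmetric exclusion on the open segment with arbitrary rates
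in $[r,1]$, we have $K = N$ and $J \geq r/4$, so Theorem~\ref{growth}
bounds the mixing time by $O(r^{-2} N^3 \log N)$.  The same bound holds on
a ring of $N$ sites with $0 < k < N$ particles.  There we take
$V = \{0,\ldots,N-1\}$ and require that $h(i-1) - h(i)$, for $1 \leq i < N$,
and $k + h(N-1) - h(0)$ all lie in $\{0,1\}$.  Then $K = \min (k , N-k)$,
and comparison with constant rates, for which the uniform law is
stationary, gives $J \geq rK/(2N)$.  (For constant rates on the ring,
Schmid and Sly (2022) found the exact order $N^2 K^{-1/2}$.  Neither of
our theorems covers a ring with jumps in both directions.)  Finally, take
$V = (\Z / L\Z)^d$ and $r_v \equiv 1$, with $c(u,v) = 1$ for neighbors and
$c(u,v) = \infty$ otherwise.  This is the restricted solid-on-solid model
of Kim and Kosterlitz (1989), and we may take $K = dL$.  Start from
$h_0 \equiv 0$ and let $\phi(t) = \E e^{-\lambda h_t(v)}$, which does not
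depend on $v$, with $e^\lambda = 4d+2$.  A ring at $v$ sets $h(v)$ to one
more than the least of $2d+1$ heights, so
$\phi' \leq ((2d+1) e^{-\lambda} - 1) \phi = - \phi / 2$.  Jensen's
inequality gives $J \geq 1/(2\lambda)$.  In every dimension $d$, the
surface therefore mixes in time $O(L^{d+2} \log L)$.

\end{document}
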